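# How Influence Limits Knowledge under AI Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much can a society know when its AI systems train on the beliefs they help to form? We study agents who track a changing state and choose how far to trust their own signals. We measure knowledge by the number of independent signals it is worth. Our main result holds for every network and every collection of aggregators, with Bayesian or DeGroot agents: the share of dispersed information that society uses is at most three times the largest individual influence. The constant is sharp, and we find the exact frontier between influence and knowledge when the state moves slowly. For DeGroot agents, aggregators that average beliefs, and linear aggregators that are stable on all networks, leave the worst-informed agent with less than two signals' worth of knowledge, however large the population. If agents remember their own beliefs, nobody reaches four. Finally, one adaptive aggregator, trained to predict future opinion, attains the Bayesian optimum on every fixed network without knowing the network or who relies on it. Uncertainty about the network can be overcome, but the need to amplify beliefs cannot.

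## 1 Introduction

AI systems learn from what people write, and people increasingly write what they have learned from AI systems. Acemoglu, Lin, Ozdaglar and Siderius (2026), henceforth ALOS, study this loop by adding an AI aggregator to the model of DeGroot (1974). On a two-island network, they show that a fast aggregator cannot improve learning robustly across uncertain levels of homophily and adoption, while a slow one can.

Is this tension a general law, and can better design remove it? The model of ALOS cannot settle the question. It covers one family of aggregators and takes reliance on AI as given. Its state is also fixed, so slowness has no cost: an aggregator with equal training weights becomes efficient as its speed goes to zero. ALOS name endogenous reliance, multiple aggregators, hybrid architectures and endogenous networks as open directions.

We answer the question in a model that allows all four. The state drifts, and each of $n$ agents receives a fresh signal every period. We say that a belief is *worth $N$ signals* if it is as accurate as that of a lone Bayesian who receives $N$ signals per period. Isolation is worth one signal and full pooling is worth $n$.

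Our first result is a limit that no architecture escapes. An agent's *influence* is the amount by which average opinion later moves when her belief moves by one unit. Let $\iota$ be the largest influence. We assume only that no agent gains by shifting her belief toward or away from her own signal. Then the worth $N$ of the average error satisfies

$$N/n\le 3\iota .$$

If nobody's influence exceeds one percent, at least 97 percent of society's information is lost. Similarly, the worst-informed agent's belief is worth at most three times the *total* influence of the population. We also compute the exact frontier for a slowly moving state. Full efficiency requires that a single person be able to move average opinion one for one.

The reason is that accuracy makes beliefs unresponsive. Well-informed people put little weight on their own signals, so a change in the state leaves only a faint trace in what they say. To keep up with the state, the system has to magnify that trace, and it then magnifies any other disturbance of the same form.

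Our second result shows what robustness costs. Take DeGroot agents who choose their weights optimally, and any number of global or local aggregators. Suppose that the aggregators never magnify changes in their training data, as is true of means, medians and the aggregators of ALOS. Alternatively, suppose that they are linear and keep errors bounded under every network and adoption pattern. Then some agent's belief is worth less than two signals. If agents remember their own beliefs, every belief is worth less than four. Both numbers are sharp, and neither depends on $n$.

Our third result is constructive. We give one aggregator that knows nothing about the network, the adoption pattern or the quality of signals. It learns to predict where average opinion is heading and publishes that prediction. In every fixed environment, its long-run error equals that of a Bayesian who knows the environment. When it trains on individual beliefs, relying on it is a dominant strategy and the outcome is efficient.

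**Related Literature.** Golub and Jackson (2010) show that a DeGroot society learns a fixed state if and only if the largest influence vanishes. Theorem 1 shows that with a moving state and optimal self-reliance, vanishing influence forces the share of information used to vanish too. Bounded total influence, which is built into the DeGroot model, rules out wisdom altogether.

Our environment follows Acemoglu, Nedić and Ozdaglar (2008), Frongillo, Schoenebeck and Tamuz (2011), and Dasaratha, Golub and Hak (2023). The last two papers are the closest. Frongillo et al. show that fixed convex weights cannot aggregate perfectly, and that one extra remembered statistic restores efficiency on a known complete graph. Dasaratha et al. show that homogeneous signals obstruct aggregation and that good aggregation relies on negative weights. The value two in Theorem 2 is what their model gives on a large complete graph with identical signals and slow drift. We add bounds with sharp constants that hold for all networks and cover nonlinear intermediaries. We also add the frontier between influence and knowledge, and an efficient design that needs no knowledge of the environment.

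The observation that better social information makes behavior less revealing goes back at least to Vives (1993). For a fixed state, Dasaratha and He (2019) and Huang, Strack and Tamuz (2024) obtain bounds on learning that do not depend on population size. Dasaratha and He also link their bound to the total weight placed on recent signals. In static forecasting, Satopää (2017) shows that measures of central tendency are inefficient.

Recent work on AI and knowledge studies costly effort (Acemoglu, Kong and Ozdaglar, 2026; Le, 2026) and the stability of feedback under fixed behavior (Bos and Bosi, 2026). Our limits arise even though signals are free and agents optimize.

Several of our tools are classical. Equation (4) is a form of Gaussian integration by parts (Stein, 1981). Lemma A.2 is a converse small-gain argument in the tradition of Zames (1966) and Doyle (1982). The adaptive aggregator combines the long-run forecast of Beveridge and Nelson (1981) with certainty-equivalent control (Åström and Wittenmark, 1973).

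**Paper Outline.** Section 2 presents the model. Section 3 proves the general limit on knowledge. Section 4 studies speed and robustness, and Section 5 constructs the adaptive aggregator. Section 6 concludes. All proofs are in the appendix.

## 2 Model

Time is $t=0,1,\dots$, and all variables are zero at negative dates. The state and the signals of agents $i=1,\dots,n$ are

$$\theta(t)=\theta(t-1)+\nu(t),\qquad s_i(t)=\theta(t)+\varepsilon_i(t).$$

The shocks are independent centered Gaussians, with $\operatorname{Var}\nu(t)=q>0$ and $\operatorname{Var}\varepsilon_i(t)=\sigma^2>0$.

**General societies.** A *society* specifies a belief $p_i(t)$ for each agent and date. This may be any square-integrable function of the population's signals up to date $t$ and of independent randomization. Networks, memory and AI systems are all part of this function. We write $m(t)=\frac1n\sum_i p_i(t)$ for average opinion and $V_i(t)=\mathbb E(p_i(t)-\theta(t))^2$ for agent $i$'s error.

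**Assumption 1 (optimal self-reliance).** For every $i$, $\ \mathbb E[(p_i(t)-\theta(t))(s_i(t)-p_i(t))]\to0$ as $t\to\infty$.

This is the first-order condition for moving one's belief toward or away from one's own signal. It holds exactly for a Bayesian who sees $s_i(t)$, whatever else she observes or remembers.

**DeGroot societies with AI aggregators.** An *aggregator* produces a square-integrable output $a(t)$ from beliefs held before $t$, possibly using randomization. There may be any number of aggregators. The rule of ALOS is the special case

$$a(t+1)=\rho a(t)+(1-\rho)\sum_j\alpha_jp_j(t),\qquad \rho\in(0,1),\tag{1}$$

where the training weights $\alpha_j\ge0$ sum to one.

At each date, an agent has a finite nonempty set of *sources*. A source is a belief from an earlier date, or an aggregator's current or earlier output. In a *DeGroot society*,

$$p_i(t)=\gamma_i(t)s_i(t)+(1-\gamma_i(t))\,r_i(t),\tag{2}$$

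where $\gamma_i(t)\in[0,1]$ and $r_i(t)$ is a convex combination of her sources. Sources and weights are nonrandom, but they may change over time and may themselves be chosen by the agents.

The society is in *equilibrium* if each $V_i(t)$ exceeds the least error attainable with that date's sources by an amount that tends to zero. Choosing the best weights each period always gives an equilibrium. The definition also covers constant weights that are optimal in steady state. Every equilibrium satisfies Assumption 1, by equation (7) below.

An *environment* consists of $q$, $\sigma^2$ and constant weights with all $\gamma_i>0$, in a DeGroot society with one aggregator. These weights need not be optimal. They describe the network and the adoption pattern, including any delays with which people hear from the AI.

**Learning performance.** A lone Bayesian with $N$ signals per period has steady-state error $V_N$, where $V_N(V_N+q)=q\sigma^2/N$. We therefore define the *worth* of an error $V$ as

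$$N(V)=\frac{q\sigma^2}{V(V+q)}.$$

We apply it to the long-run average error and the long-run largest error,

$$\bar V=\limsup_{t}\frac1n\sum_iV_i(t),\qquad V^{\max}=\limsup_t\max_iV_i(t).$$

## 3 Knowledge and Influence in General Societies

### 3.1 Influence

The influence of agent $j$'s belief at date $\tau$ on average opinion at date $t\ge\tau$ is

$$I_j(t,\tau)=\frac{\operatorname{Cov}(m(t),\varepsilon_j(\tau))}{\operatorname{Cov}(p_j(\tau),\varepsilon_j(\tau))}.$$

It compares how far a chance error in her signal moves society with how far it moves her. Under Assumption 1 the denominator is positive for large $\tau$.

In a DeGroot society, adding $\delta$ to $p_j(\tau)$ has the same effect as adding $\delta/\gamma_j(\tau)$ to her signal. Differentiating the Gaussian density then shows that $I_j(t,\tau)$ is the derivative of $\mathbb E\,m(t)$ with respect to $\delta$ at zero. So influence measures the response to any small shock to her belief, including a deliberate one.

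The *largest influence* and the *total influence* are

$$\iota=\limsup_{\tau\to\infty}\,\sup_{t\ge\tau}\,\max_j I_j(t,\tau)^+,\qquad K=\limsup_{\tau\to\infty}\,\sup_{t\ge\tau}\,\sum_jI_j(t,\tau)^+ .$$

With aggregators of the form (1), $K\le1$.

### 3.2 The Frontier between Influence and Knowledge

Define the nonincreasing function

$$J(x)=\frac1{3x}+x-\frac{x^2}3\quad(0<x\le1),\qquad J(x)=1\quad(x\ge1).$$

For $\iota_0>0$, let $v(\iota_0)$ be the unique solution of $v=J(\iota_0v)$, and put $\varphi(\iota_0)=v(\iota_0)^{-2}$. Then $\varphi(\iota_0)<1$ for $\iota_0<1$, $\varphi(1)=1$, and $\varphi(\iota_0)/\iota_0\to3$ as $\iota_0\to0$.

**Theorem 1.**

1. *Every society that satisfies Assumption 1 obeys*
$$N(\bar V)\le 3n\iota\qquad\text{and}\qquad N(V^{\max})\le3K .$$
2. *Fix $n$, $\sigma^2$ and $\iota_0\in[1/n,1]$. As $q\to0$, the supremum of $N(\bar V)/n$ over such societies with $\iota\le\iota_0$ converges to $\varphi(\iota_0)$. The limit is approached by DeGroot equilibria with one linear aggregator trained on average opinion. The constant $3$ cannot be lowered in either inequality of part 1.*

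The intuition for part 1 is as follows. An agent with error $V$ responds to her signal with weight $V/\sigma^2$. After the state jumps, average opinion can therefore close at most a fraction $\kappa=KV/\sigma^2$ of the jump per period. This delay causes an error of about $q/(3\kappa)$, so $V^2$ must be at least about $q\sigma^2/(3K)$.

The theorem places no restriction on how aggregators are built. They may be nonlinear, personalized or adaptive, and they may know the network. A system that makes everyone as well informed as $N$ independent observers must magnify some small one-time shock to beliefs by a factor of at least $N/3$.

*Remark* — The theorem concerns small shocks. Trimming outliers may limit the effect of large ones, but it does not relax the frontier.

## 4 How Speed and Robustness Affect Learning

**Speed.** We first revisit rule (1) with equal training weights. Write $\lambda=1-\rho$ for its speed, and allow $\lambda>1$:

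$$a(t+1)=a(t)+\lambda\,(m(t)-a(t)).\tag{3}$$

**Proposition 1.** *Fix $\lambda\in(0,2n)$, and let the current output of (3) be everyone's only source. For small $q$ there is a symmetric equilibrium such that, as $q\to0$,*

$$N(\bar V)\to\lambda\left(2-\frac\lambda n\right),\qquad K\to\max\{1,\lambda\}.$$

*When $\lambda=1$, this remains an equilibrium if agents also observe the previous beliefs of their neighbors in any network.*

Slowness is now costly. Every speed considered by ALOS gives a worth below two. The efficient speed is $\lambda=n$, at which the aggregator adds up people's disagreements with it instead of averaging them. That design is fragile: if everyone puts a weight $\gamma\in(2/\lambda,1)$ on her own signal, beliefs oscillate and explode. We next ask whether any safe design does better.

**Robustness.** We use two notions of safety.

An aggregator is *non-amplifying* if changing every past belief by at most $\delta$ changes its output by at most $\delta$, for each realization of its randomization. This holds for any rule that is monotone in past beliefs and shifts by $\delta$ when they all do (Crandall and Tartar, 1980). Examples are rule (1), medians, trimmed means, local aggregators, and any of these trained on one another's outputs.

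An aggregator is *linear* if $a(t)=\sum_j\sum_{k\ge1}C_{jk}\,p_j(t-k)$ with absolutely summable coefficients of either sign. It is *robust* if every agent's error remains bounded in every environment. As in ALOS, the requirement ranges over networks and adoption patterns that the designer cannot observe. We ask only that errors not diverge, rather than that they improve.

**Theorem 2.** *Consider a DeGroot society in equilibrium. Suppose that either (a) every aggregator is non-amplifying, or (b) weights are constant and every aggregator is linear and robust. Then:*

1. *$N(V^{\max})<2$.*
2. *If each agent's own previous belief is always among her sources, then $\liminf_tV_i(t)>V_1/2$ for every $i$. In particular, every agent's belief is worth less than four signals in the long run.*

*Neither $2$ nor $4$ can be lowered.*

Theorem 2 extends the tension found by ALOS to all networks and both classes of safe design. In a changing world its consequences are severe. When people remember their own beliefs, a network of any size, served by any mix of safe global and local aggregators, cannot halve the error that a person attains alone.

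The examples that attain the constants show how access matters. Four is approached when the aggregator trains on people who never consult it. Once they consult it too, they trust their own signals less, and its worth falls to two.

*Remark* — If signal variances differ across agents, the inequalities in part 1 of Theorem 1 and in Theorem 2 hold with $\sigma^2$ equal to the smallest variance. The proofs are the same. Diverse signals therefore do not remove these limits.

## 5 Social Learning with an Adaptive Aggregator

An efficient aggregator must amplify, and no fixed linear rule can do so safely in all environments. We now show that an aggregator can learn how much to amplify.

We consider two kinds of training data $y(t)$. With *pooled data*, $y(t)=m(t)$, as in ALOS. With *individual data*, $y(t)$ is the vector $p(t)$ of all beliefs. The aggregator never observes the state. It records

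$$X(t)=y(t)-m(t-1)\mathbf 1,\qquad u(t)=a(t)-m(t-1),\qquad \zeta(t)=(X(t),u(t)).$$

**The adaptive aggregator.** It works in epochs $\ell=1,2,\dots$, each with three stages.

1. *Trial.* For $\ell^{12}+3\ell$ periods, publish $a(t)=m(t-1)+\xi(t)$, where the $\xi(t)$ are independent standard Gaussians.
2. *Training.* Drop the first $2\ell$ and the last $\ell$ trial dates. On the remaining dates, regress the future change in opinion $m(t+\ell-1)-m(t-1)$ on $\zeta(t-1),\dots,\zeta(t-\ell)$ by least squares. Call the coefficients $\hat F_1,\dots,\hat F_\ell$.
3. *Deployment.* For $\ell^{13}$ periods, publish $m(t-1)+\sum_{j=1}^\ell\hat F_j\zeta(t-j)$, truncated to $[-t,t]$.

Our benchmark is $P^\star$, the limit of the posterior variance of $\theta(t)$ for a Bayesian who knows the environment and has seen the aggregator's data and outputs before $t$. The proof shows that this limit exists and does not depend on the aggregator.

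An observer of all past private signals has limiting error $P_n=V_n+q$. If she also sees one current signal, she gives it weight $\gamma^\star=P_n/(P_n+\sigma^2)$ and has error $V^\star=\sigma^2\gamma^\star$. No agent can do better when information takes one period to travel, and $N(V^\star)\to n$ as $q\to0$.

In the *adoption game*, each agent chooses constant weights with $\gamma_i>0$ to minimize her long-run average squared error. Her sources are arbitrary but include the current output. She *follows the aggregator* if $p_i(t)=\gamma^\star s_i(t)+(1-\gamma^\star)a(t)$.

**Theorem 3.** *In every environment, and with either kind of data, the adaptive aggregator satisfies*

$$\frac1T\sum_{t<T}(a(t)-\theta(t))^2\to P^\star\quad\text{almost surely.}$$

1. *With individual data, $P^\star=P_n$ in every environment. Following the aggregator is a weakly dominant strategy, and every Nash equilibrium gives every agent the error $V^\star$.*
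2. *With pooled data, it is a Nash equilibrium for everyone to follow the aggregator, and every agent then has error $V^\star$.*

The aggregator works because future opinion is a valid training label. Current opinion is stale and contains the aggregator's own echo. During a trial, however, opinion far ahead differs from the current state only by terms that are almost unpredictable today. Predicting future opinion is therefore the same as estimating the current state. The random trial outputs let the regression separate echo from news, so the fitted rule remains valid when it is deployed.

The rule is neither linear nor non-amplifying, so Theorem 2 does not apply to it. When everyone follows it, the estimate it converges to obeys (3) with $\lambda=(P_n+\sigma^2)/(P_n+\sigma^2/n)$. For slow drift this is close to $n$. The aggregator thus learns to give each person an influence close to one, which is what Theorem 1 says efficiency requires.

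## 6 Conclusion

We have separated two obstacles to AI aggregation. One is ignorance of the network and of who relies on AI. It confines fixed, safe designs to a few signals' worth of knowledge, but an adaptive design overcomes it. The other is that well-informed people reveal little of what they newly observe. No design overcomes this obstacle, and Theorem 1 gives its exact price in influence.

Our results use a Gaussian random walk. Theorem 3 is also a long-run statement about constant environments, and we have not optimized its epoch lengths. It remains open how quickly an aggregator can safely learn to amplify, and how well it can do when the network changes while it learns.

## A Proofs

We write $\bar s(t)$ and $\bar\varepsilon(t)$ for population averages, and $L$ for the lag operator.

### A.1 Proofs from Section 3

Put $B=\sqrt{q\sigma^2/n}$ and $\omega=\sqrt{nq/\sigma^2}$. Then $B\omega=q$ and $\sigma^2/n=q/\omega^2=B/\omega$. Define

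$$c(t,\tau)=\frac1{\sigma^2}\sum_j\operatorname{Cov}(m(t),\varepsilon_j(\tau)).$$

**Lemma A.1.** *Suppose that $\bar V<\infty$, and that $c(t,\tau)\le\kappa$ for some $\kappa>0$, all large $\tau$ and all $t\ge\tau$. Then $\bar V+q/2\ge B\,J(\kappa/\omega)$.*

*Proof.* The Gaussian variable $\nu(\tau)/q-\sum_{t'=\tau}^t\sum_j\varepsilon_j(t')/\sigma^2$ is uncorrelated with every signal up to date $t$. It is therefore independent of $m(t)$, which gives

$$\operatorname{Cov}(m(t),\nu(\tau))=q\sum_{t'=\tau}^tc(t,t').\tag{4}$$

Fix $H$ and take $t$ large. Put $c_l=c(t,t-l)$, $f_0=1$ and $f_{l+1}=f_l-c_l$. Then $c_l\le\kappa$ for $l<H$, and (4) gives $\operatorname{Cov}(\theta(t)-m(t),\nu(t-l))=qf_{l+1}$.

Apply Bessel's inequality to the orthogonal variables $\nu(t-l)$ and $\varepsilon_j(t-l)$, and then Cauchy–Schwarz over $j$. Together with Jensen's inequality, this yields

$$\bar V+o(1)\ \ge\ \mathbb E(m(t)-\theta(t))^2\ \ge\ q\sum_{l=0}^{H-1}\Big(f_{l+1}^2+\frac{c_l^2}{\omega^2}\Big).\tag{5}$$

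In particular, some $H'\in\{1,\dots,H\}$ has $f_{H'}^2\le(\bar V+1)/(qH)$.

Let $x=\kappa/\omega$, and define the continuously differentiable function

$$\Psi(f)=\begin{cases}f^2,&f\le x,\\ x^2+\dfrac{f^3-x^3}{3x}+x(f-x),&f\ge x.\end{cases}$$

Then $\Psi(1)=J(x)$. We claim that

$$f^2+y^2\ge\Psi'(f)\,y\qquad\text{for all } f \text{ and all }y\le x.\tag{6}$$

For $f\le x$, the difference between the two sides is $(f-y)^2$. For $f\ge x$, it is $(x-y)(f^2/x-y)\ge0$.

Let $f(\cdot)$ be the piecewise linear interpolation of $(f_l)$. Apply (6) with $y=-f'/\omega$ and integrate over $[0,H']$:

$$q\int_0^{H'}\Big(f^2+\frac{f'^2}{\omega^2}\Big)\ \ge\ B\,\big(J(x)-\Psi(f_{H'})\big).$$

By convexity, $\int_0^{H'}f^2\le\frac12+\sum_{l=1}^{H'}f_l^2$. So (5) bounds the left side by $\bar V+q/2+o(1)$. Let $t\to\infty$ and then $H\to\infty$, so that $\Psi(f_{H'})\to0$. ∎

*Proof of Theorem 1.* **Part 1.** Since $s_j-p_j=\varepsilon_j-(p_j-\theta)$, Assumption 1 says that

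$$\operatorname{Cov}(p_j(\tau),\varepsilon_j(\tau))=V_j(\tau)+o(1).$$

The left side is at most $\sigma\sqrt{V_j(\tau)}$, so errors are bounded. It is also positive for large $\tau$, because no belief beats the full-information posterior and so $\liminf V_j(\tau)\ge V_n>0$.

Now write

$$c(t,\tau)=\frac1{\sigma^2}\sum_jI_j(t,\tau)\operatorname{Cov}(p_j(\tau),\varepsilon_j(\tau)).$$

Lemma A.1 therefore applies with any $\kappa>n\iota\bar V/\sigma^2$, and with any $\kappa>KV^{\max}/\sigma^2$. Since $J(x)\ge1/(3x)$, it gives $3\kappa(\bar V+q/2)\ge q$. Using $\bar V\le V^{\max}$ for the second choice, we obtain

$$3n\iota\,\bar V(\bar V+q/2)\ge q\sigma^2,\qquad 3K\,V^{\max}(V^{\max}+q/2)\ge q\sigma^2 .$$

These imply the two inequalities.

**Part 2, upper bound.** Let $v=\bar V/B$. Then $n\iota\bar V/(\sigma^2\omega)=\iota v$, so Lemma A.1 gives $v+\omega/2\ge J(\iota_0v)$. As $q\to0$ we have $\omega\to0$. Hence $v\ge v(\iota_0)-o(1)$, uniformly over societies. Finally, $N(\bar V)/n\le v^{-2}$.

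**Part 2, attainment.** Fix $x\in(0,1]$. Let $f_x:[0,\infty)\to(0,1]$ solve $f_x'=-\min\{x,f_x\}$ with $f_x(0)=1$. Then (6) holds with equality at $f=f_x$ and $y=-f_x'$, so $\int_0^\infty(f_x^2+f_x'^2)=J(x)$. Put

$$b_k=f_x((k-1)\omega)-f_x(k\omega),\qquad a(t)=\sum_{k\ge1}b_k\,\bar s(t-k).$$

The limiting error of $a(t)$ is a Riemann sum:

$$P=q\sum_{k\ge0}f_x(k\omega)^2+\frac{\sigma^2}n\sum_{k\ge1}b_k^2=B\,(J(x)+o(1))\qquad(q\to0).$$

Let $a(t)$ be everyone's only source, and let everyone use $\gamma=P/(P+\sigma^2)$. This is an equilibrium. The aggregator needs only average opinion, since $\bar s=(m-(1-\gamma)a)/\gamma$. Each agent's limiting error is $\sigma^2\gamma$, so $N(\bar V)/n\to J(x)^{-2}$.

The influences are $I_j(t,t)=1/n$ and $I_j(t,t-k)=\sigma^2b_k/(nP)$ for $k\ge1$. Since $\max_kb_k=x\omega(1+o(1))$, we get

$$\iota=\max\{1/n,\ x/J(x)+o(1)\}.$$

Let $x$ increase to $x_0=\iota_0v(\iota_0)$. This point satisfies $x_0/J(x_0)=\iota_0$ and $J(x_0)^{-2}=\varphi(\iota_0)$, which proves attainment.

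In these societies $K=n\iota$ and $V^{\max}=\bar V$. Taking $\iota_0$ small and $n\ge1/\iota_0$ shows that the constant $3$ is sharp in both inequalities. ∎

### A.2 Proofs from Section 4

Let $P_i(t)=\mathbb E(r_i(t)-\theta(t))^2$ and $\hat\gamma_i(t)=P_i(t)/(P_i(t)+\sigma^2)$. Since $r_i(t)$ is independent of $\varepsilon_i(t)$,

$$V_i=\gamma_i^2\sigma^2+(1-\gamma_i)^2P_i=\sigma^2\hat\gamma_i+(\sigma^2+P_i)(\gamma_i-\hat\gamma_i)^2 .$$

In equilibrium the last term tends to zero. Thus

$$\gamma_i(t)=\hat\gamma_i(t)+o(1),\qquad V_i(t)=\sigma^2\gamma_i(t)+o(1).\tag{7}$$

The expectation in Assumption 1 equals $\sigma^2\gamma_i(t)-V_i(t)$, so that assumption holds.

*Proof of Proposition 1.* Suppose that everyone uses the weight $\gamma$, and let $E(t)=\theta(t)-a(t)$. Then

$$E(t+1)=(1-\lambda\gamma)E(t)-\lambda\gamma\,\bar\varepsilon(t)+\nu(t+1).$$

For $\lambda\gamma<2$, the variance of $E(t)$ converges to

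$$P=\frac{q+\lambda^2\gamma^2\sigma^2/n}{\lambda\gamma(2-\lambda\gamma)}.\tag{8}$$

Equilibrium requires $P=\sigma^2\gamma/(1-\gamma)$, that is,

$$\sigma^2\gamma^2\left[\frac{\lambda(2-\lambda\gamma)}{1-\gamma}-\frac{\lambda^2}n\right]=q .$$

For small $q$ this has a solution with $\gamma\to0$ and $q/(\sigma^2\gamma^2)\to\lambda(2-\lambda/n)$. Since $\bar V=\sigma^2\gamma$, the first limit follows. The second follows from $I_j(t,t)=1/n$ and $I_j(t,t-k)=(1-\gamma)\lambda(1-\lambda\gamma)^{k-1}/n$.

If $\lambda=1$, then $p_j(t-1)-a(t)=\gamma(\varepsilon_j(t-1)-\bar\varepsilon(t-1))$. This is uncorrelated with $E(t)$ and with $\varepsilon_i(t)$. Moving weight from the aggregator to neighbors therefore only adds variance. ∎

For a linear aggregator, write $C_j(z)=\sum_kC_{jk}z^k$.

**Lemma A.2.** *A robust linear aggregator satisfies $\sum_j|C_j(z)|\le|z|$ for all $|z|\le1$.*

*Proof.* The function $\sum_j|C_j(z)/z|$ is subharmonic and continuous on the closed disc. It therefore suffices to prove the bound on the unit circle.

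Suppose that it fails there. By continuity, there are $c>1$ and an angle $\psi$, with $\psi/2\pi$ irrational, such that $\sum_j|C_j(z_0)|\ge c$ whenever $z_0=\varrho e^{\mathrm i\psi}$ and $\varrho<1$ is close to one. The powers of $e^{\mathrm i\psi}$ are dense in the circle. So for $\varrho$ close enough to one, the closed disc of radius $1/c$ lies in the interior of the convex hull of finitely many powers of $z_0$.

Every point of that disc thus equals $G(z_0)$ for some polynomial $G$ with nonnegative coefficients and $G(1)<1$. Choose such polynomials $G_j$ with

$$C_j(z_0)G_j(z_0)=\frac{|C_j(z_0)|}{\sum_l|C_l(z_0)|}.$$

Consider the environment $p_j=\gamma_js_j+G_j(L)a$, where $\gamma_j=1-G_j(1)>0$. The loadings of $p_j(t)$ on $\varepsilon_j(t),\varepsilon_j(t-1),\dots$ are the Taylor coefficients of

$$\gamma_j+\frac{\gamma_jC_j(z)G_j(z)}{1-\sum_lC_l(z)G_l(z)} .$$

If $C_j(z_0)\ne0$, this function has a pole at $z_0$, inside the unit disc. Its coefficients are then unbounded, so $V_j(t)\to\infty$. This contradicts robustness. ∎

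**Lemma A.3.** *Assume (a) or (b) of Theorem 2. Suppose that $\gamma_i(t)\le g$ for some $g\in(0,1]$, all $i$ and all large $t$. Then, for every $i$,*

$$\liminf_tP_i(t)\ge\frac q{g(2-g)} .$$

*Proof.* **Case (a).** Fix a large $\tau$. Change $\nu(\tau)$ by $\delta$, holding all other shocks and the randomization fixed. This shifts every signal from date $\tau$ on by $\delta$.

We claim that every belief up to date $t$ changes by at most $d_t|\delta|$, where $d_t=1-(1-g)^{t-\tau+1}$ and $d_{\tau-1}=0$. Suppose that this holds up to $t-1$. Aggregators are non-amplifying, so $r_i(t)$ changes by at most $d_{t-1}|\delta|$. Then $p_i(t)$ changes by at most $(g+(1-g)d_{t-1})|\delta|=d_t|\delta|$, which proves the claim.

Thus $r_i(t)$ is $d_{t-1}$-Lipschitz in $\nu(\tau)$. A $d$-Lipschitz function $h$ satisfies

$$\operatorname{Cov}(h(\nu),\nu)=\tfrac12\mathbb E[(h(\nu)-h(\nu'))(\nu-\nu')]\le dq,$$

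where $\nu'$ is an independent copy of $\nu$. Conditioning on everything except $\nu(\tau)$, we obtain

$$\operatorname{Cov}(\theta(t)-r_i(t),\nu(\tau))\ge q(1-g)^{t-\tau}.$$

Bessel's inequality gives $\liminf P_i(t)\ge q\sum_{k\ge0}(1-g)^{2k}$, which is the stated bound.

**Case (b).** Write $r_i=\sum_jU_{ij}(L)p_j$. Beliefs are observed with a lag of at least one period. Together with Lemma A.2, this gives $\sum_j|U_{ij}(z)|\le|z|$ on the disc.

Let $h_i(z)$ and $\tilde h_i(z)$ be the transfer functions from $\theta$ to $p_i$ and to $r_i$. They are analytic in the open disc and solve

$$h_i=\gamma_i+(1-\gamma_i)\tilde h_i,\qquad \tilde h_i=\sum_jU_{ij}h_j .$$

Fix $z\in[0,1)$ and choose $i$ to maximize $|h_i(z)|$. Then

$$|h_i(z)|\le\frac{\gamma_i}{1-z(1-\gamma_i)}\le\frac g{1-z(1-g)} .$$

For every $i$, it follows that $\tilde h_i(z)\le zg/(1-z(1-g))$, and hence

$$\frac{1-\tilde h_i(z)}{1-z}\ \ge\ \frac1{1-z(1-g)} .$$

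The Taylor coefficients $f_k$ of the left side are the loadings of $\theta(t)-r_i(t)$ on $\nu(t-k)$. By Cauchy–Schwarz,

$$\liminf_tP_i(t)\ge q\sum_kf_k^2\ge q(1-z^2)\Big(\sum_kf_kz^k\Big)^2\ge\frac{q(1-z^2)}{(1-z(1-g))^2}.$$

Take $z=1-g$. ∎

*Proof of Theorem 2.* Let $g=\limsup_t\max_i\gamma_i(t)$. By (7), $V^{\max}=\sigma^2g$, and $g>0$ because $P_i(t)\ge q$. Apply Lemma A.3 with bounds decreasing to $g$. This gives $\liminf P_i(t)\ge q/(g(2-g))$ for every $i$.

**Part 1.** Since $V_i\ge(1-\gamma_i)^2P_i$, we have $V^{\max}\ge q(1-g)^2/(g(2-g))$. Equivalently, $V^{\max}+q\ge q/(g(2-g))$. Therefore

$$N(V^{\max})=\frac{q}{g\,(V^{\max}+q)}\le2-g<2 .$$

**Part 2.** Each agent can use her own previous belief, whose error about the current state is $V_i(t-1)+q$. Hence

$$V_i(t)\le\frac{\sigma^2(V_i(t-1)+q)}{V_i(t-1)+q+\sigma^2}+o(1).$$

It follows that $\limsup V_i(t)\le V_1$, so $g\le g_1:=V_1/\sigma^2$. The equation for $V_1$ reads $\sigma^2g_1^2=q(1-g_1)$. Therefore

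$$\liminf_tP_i(t)\ge\frac{q}{g_1(2-g_1)}=\frac{\sigma^2g_1}{(1-g_1)(2-g_1)} .$$

Since $V_i\ge\sigma^2P_i/(P_i+\sigma^2)$, we conclude that

$$\liminf_tV_i(t)\ge\frac{V_1}{1+(1-g_1)^2}>\frac{V_1}2 .$$

Finally, $N(V_1/2)<4N(V_1)=4$.

**Sharpness.** Proposition 1 with $\lambda=1$ gives a non-amplifying aggregator and a worth that tends to $2-1/n$, with or without memory.

For part 2, let $n_0$ agents have only their own previous beliefs as sources, and let them use the weight $g_1$. Let the aggregator publish the average of their previous beliefs. Its limiting error is (8) with $\lambda=1$, $\gamma=g_1$ and $n=n_0$. As $q\to0$, this is $(V_1/2)(1+1/n_0+o(1))$. One more agent, who sees the aggregator and chooses her weights optimally, does at least as well. The worth of her belief approaches $4$ as $q\to0$ and then $n_0\to\infty$. ∎

### A.3 Proofs from Section 5

Call a filter $\sum_{j\ge0}G_jL^j$ *stable* if its coefficients decay exponentially. Sums and products of stable filters are stable. A rational filter is stable if it has no pole in the closed unit disc. Below, $\varrho<1$ and $C$ are constants that may change from line to line.

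We use two standard facts. Let $S(z)$ be a stable rational matrix with full row rank at every point of the closed unit disc.

- **(F1)** $S$ has a stable rational right inverse (Vidyasagar, 1985, Chapter 4).
- **(F2)** If $w^0$ is two-sided white noise with nonsingular covariance, then $S(L)w^0=\Theta(L)\eta$, where $\eta$ is white noise and $\Theta$ is a square filter with $\Theta$ and $\Theta^{-1}$ stable (Rozanov, 1967, Chapter I).

*Proof of Theorem 3.*

**Step 1: Representation.** Write the environment as

$$p=\Gamma s+W(L)p+\beta(L)a,\qquad\Gamma=\operatorname{Diag}(\gamma).$$

Here $W$ and $\beta$ are polynomials with nonnegative coefficients, $W(0)=0$, and $\gamma+W(1)\mathbf 1+\beta(1)=\mathbf 1$. Let $\alpha=\mathbf 1^\top/n$. Write $y=Ap$, where $A=\alpha$ for pooled data and $A=\mathbf I$ for individual data. Put

$$w=(\nu,\varepsilon),\qquad M(z)=W(z)+z\beta(z)\alpha,\qquad D(t)=\theta(t)-m(t-1).$$

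On the closed disc, the absolute row sums of $W(z)$ and $M(z)$ are at most $1-\min_i\gamma_i<1$. So $(\mathbf I-W)^{-1}$ and $(\mathbf I-M)^{-1}$ are stable. We have

$$(\mathbf I-M)(p-\theta\mathbf 1)=\Gamma\varepsilon+\beta u+[\gamma-(\mathbf I-M)\mathbf 1]\,\theta,$$

$$(\mathbf I-W)(p-\theta\mathbf 1)=\Gamma\varepsilon+\beta(a-\theta)+[\gamma+\beta-(\mathbf I-W)\mathbf 1]\,\theta .$$

Both brackets vanish at $z=1$, so the last terms are polynomial filters of $\nu=(1-L)\theta$. Moreover,

$$D=\nu-L(m-\theta),\qquad X=A(p-\theta\mathbf 1)+D\mathbf 1,\qquad u=(a-\theta)+D.$$

Two conclusions follow, whatever the aggregator does.

- **(R1)** $X=Sw+Ru$ and $D=S'w+R'u$, where all four filters are stable and rational, and $R'(0)=0$.
- **(R2)** $\zeta$ and $p-\theta\mathbf 1$ are stable filters of $(w,a-\theta)$.

We check that $S$ has full row rank on the closed disc. Its $\varepsilon$-block is $(A-z\mathbf 1\alpha)(\mathbf I-M(z))^{-1}\Gamma$. This has full row rank for $z\ne1$, because $\det(\mathbf I-z\mathbf 1\alpha)=1-z$ and $\alpha-z\alpha=(1-z)\alpha$.

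At $z=1$, a row vector that annihilates this block selects from $X$ a multiple of $m(t)-m(t-1)$. This variable equals $\nu+(1-L)(m-\theta)$, so its $\nu$-entry at $z=1$ is one. Hence only the zero vector annihilates $S(1)$.

**Step 2: The Bayesian estimate.** Extend $w$ to an i.i.d. sequence $w^0$ on all integer dates. Put $X^0=Sw^0$ and $D^0=S'w^0$. Project $D^0(t)$ on the values of $X^0$ before $t$.

By (F2), this is the projection on past values of $\eta=\Theta^{-1}X^0$. The covariances of $D^0(t)$ with these values decay exponentially. So the projection is $\Phi(L)X^0$, with $\Phi$ stable and $\Phi(0)=0$. Define

$$e^0=(S'-\Phi S)w^0,\qquad e=(S'-\Phi S)w .$$

Then $e^0$ is stationary, ergodic and orthogonal to the past of $X^0$. Also, $e(t)-e^0(t)\to0$ almost surely and in mean square. By (R1),

$$D=e+\Phi X+(R'-\Phi R)u,\qquad\text{that is,}\qquad D(t)=e(t)+\sum_{j\ge1}F_j\zeta(t-j),\tag{9}$$

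with exponentially decaying coefficients $F_j$. Hence the estimate

$$k(t)=m(t-1)+\sum_{j\ge1}F_j\zeta(t-j)$$

equals $\theta(t)-e(t)$ under every aggregator.

We show that $k(t)$ is asymptotically the posterior mean. The aggregator knows its own outputs. So by (R1) its information before $t$ consists of its randomization and the Gaussian vector $((Sw)(\tau))_{0\le\tau<t}$.

The covariance matrix of this vector is bounded below, uniformly in $t$. Indeed, the linear combination with coefficient polynomial $G$ has loadings on $w$ equal to the first $t$ coefficients of $GS$. By (F1), a stable filter recovers $G$ from these loadings.

Next, $\operatorname{Cov}(e(t),(Sw)(\tau))=O(\varrho^{t+\tau})$ for $\tau<t$. This holds because it differs from $\operatorname{Cov}(e^0(t),X^0(\tau))=0$ only through shocks at negative dates. The projection of $e(t)$ on the aggregator's information therefore tends to zero in mean square. Thus $P^\star$ exists and equals $\operatorname{Var}e^0$.

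**Step 3: Training.** From here on, $O(\cdot)$ bounds on random quantities hold almost surely as $\ell\to\infty$. Epoch $\ell$ ends at a date of order $\ell^{14}$. Up to that date, the Gaussian variables $w$, $\xi$ and $e$ are $O(\log\ell)$.

Beliefs are convex combinations of signals, earlier beliefs and outputs. Outputs are at most $t$ in absolute value during deployment, and they differ from average opinion by $\xi(t)$ during trials. So all variables are bounded by a polynomial in $\ell$ up to the end of epoch $\ell$. In any stable filter, lags beyond $\ell$ therefore contribute $O(\varrho^\ell)$. We call such terms negligible.

Extend $\xi$ to an i.i.d. sequence on all integer dates. Let $\tilde\zeta$ and $\tilde D$ be the stationary Gaussian processes that (R1) gives with inputs $w^0$ and $u=\xi$. After the first $\ell$ dates of trial $\ell$, the processes $\zeta$ and $D$ differ from them negligibly. So, up to negligible terms, the regression uses the regressors $Z(t)=(\tilde\zeta(t-1),\dots,\tilde\zeta(t-\ell))$ and the response

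$$Y(t)=\tilde D(t)-\tilde D(t+\ell)+\sum_{\tau=t+1}^{t+\ell}\nu(\tau).$$

The spectral density of $\tilde\zeta=(X^0+R\xi,\xi)$ is continuous and positive definite. The smallest eigenvalue of $\mathbb E\,ZZ^\top$ is therefore bounded below, uniformly in $\ell$.

The algebra behind (9) also gives $\tilde D(t)=e^0(t)+\sum_jF_j\tilde\zeta(t-j)$. Both $e^0(t)$ and the future values of $\nu$ are uncorrelated with $Z(t)$. The terms $\tilde D(t+\ell)$ and $\sum_{j>\ell}F_j\tilde\zeta(t-j)$ have covariance $O(\varrho^\ell)$ with each regressor. So the population regression coefficients differ negligibly from $(F_1,\dots,F_\ell)$.

It remains to bound the sampling error. Take two jointly stationary Gaussian moving averages whose standardized coefficients have absolute sums $A_1$ and $A_2$. By the Gaussian fourth-moment formula, the average of their product over $T$ dates has variance at most $2A_1^2A_2^2/T$.

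These sums are $O(1)$ for each regressor and $O(\ell)$ for $Y$. There are $O(\ell)$ regressors and $T=\ell^{12}$ dates. The total squared error in the sample moments of $ZZ^\top$ and $ZY$ thus has expectation $O(\ell^{-9})$. By Markov's inequality, it exceeds $\ell^{-6}$ with probability $O(\ell^{-3})$. The Borel–Cantelli lemma and the eigenvalue bound give

$$\max_{j\le\ell}|\hat F_j-F_j|=O(\ell^{-3}).\tag{10}$$

**Step 4: Deployment.** After the first $\ell$ dates of trial $\ell$, we have $a-\theta=\xi-D=O(\log\ell)$. Let $Q$ be the maximum of $|a-\theta|$ over deployment $\ell$ and the last $2\ell$ dates of the preceding trial. By (R2), $|\zeta|\le C(\log\ell+Q)$ during deployment and on the $\ell$ dates before it.

Since $k(t)=\theta(t)-e(t)$, we have $|k(t)|\le t$ for all large $t$. Truncation to $[-t,t]$ can then only move the output closer to $k(t)$. By (10), throughout deployment,

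$$|a(t)-k(t)|\le C\ell^{-2}(\log\ell+Q).$$

Because $k-\theta=O(\log\ell)$, it follows that $Q\le C\log\ell+C\ell^{-2}Q$. Hence $Q=O(\log\ell)$, and $|a-k|=O(\ell^{-2}\log\ell)$ during deployment.

In particular, $u=O(\log\ell)$ during deployment. By (R1), $a-\theta=u-D$ is then $O(\log\ell)$ on the first $\ell$ dates of the next trial as well. So $a-k=O(\log\ell)$ throughout every trial.

Up to the end of epoch $\ell$, the sum of $(a-k)^2$ is therefore $O(\ell^{13}\log^2\ell)$. That epoch begins at a date of order $\ell^{14}$. Consequently,

$$\frac1T\sum_{t<T}(a(t)-k(t))^2\to0\quad\text{almost surely.}\tag{11}$$

The ergodic theorem, applied to $e^0$, now shows that the average of $(a-\theta)^2$ converges to $P^\star$.

**Step 5: The adoption game.** With individual data, a Bayesian who knows the environment recovers every past signal from $s=\Gamma^{-1}(p-Wp-\beta a)$. So $P^\star=P_n$ in every environment. With pooled data, if everyone follows the aggregator, she recovers the sufficient statistic $\bar s=(m-(1-\gamma^\star)a)/\gamma^\star$. So again $P^\star=P_n$.

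Fix any strategy profile. By (R2), (11) and the ergodic theorem, agent $i$'s long-run average squared error equals her limiting error in the society where the aggregator publishes $k(t)$. In that society, her belief is a function of past signals and her own current signal. Her error is therefore at least $V^\star$, whatever weights she uses.

If $P^\star=P_n$, following the aggregator gives her the error

$$(\gamma^\star)^2\sigma^2+(1-\gamma^\star)^2P_n=V^\star .$$

With individual data, she can attain this lower bound whatever the others do. This proves part 1. With pooled data, she attains it when everyone follows the aggregator, and no deviation does better. This proves part 2. ∎
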